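\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\B}{\mathcal B}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Embedding through a cover]{A short proof of the embedding theorem for covers of irreducible sofic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcus, Meyerovitch, Thomsen and Wu, extending a theorem of MacDonald, determined which subshifts embed into an irreducible sofic shift through a given cover by an irreducible shift of finite type (SFT). We give a short proof. The main point is that every subshift on which the cover is injective lies in an irreducible SFT, with the period of the cover, on which it is still injective: one adds finitely many connecting orbits and takes a Markov approximation. A pigeonhole argument supplies the entropy. We also deduce their results on embeddings that factor through some arbitrary, injective, surjective or almost invertible code.
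\end{abstract}

\maketitle

\section{Introduction}

Krieger's embedding theorem reduces the problem of embedding a subshift into a mixing SFT of larger entropy to a count of periodic points. Write $Q_n(Z)$ for the set of points of least period $n$ in a subshift $Z$, and $q_n(Z)$ for its cardinality.

\begin{thm}[Krieger \cite{Kr1}]\label{krieger}
A subshift $Z$ embeds into a mixing SFT $W$ with $h(W)>h(Z)$ exactly when $q_n(Z)\le q_n(W)$ for every $n\ge 1$.
\end{thm}

This fails for sofic targets \cite{B}; see \cite{T,Kr2,MMW} for results on special classes. MacDonald \cite{M} found that a criterion of the same kind does hold if the embedding is required to lift to a given SFT.

A \emph{cover} of $Y$ is a factor code $\pi:X\to Y$ whose domain is an irreducible SFT. An embedding $\phi:Z\to Y$ \emph{factors through} a sliding block code $\pi:X\to Y$ if $\phi=\pi\circ\psi$ for some sliding block code $\psi:Z\to X$. Put
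\[
R_n(\pi):=Q_n(Y)\cap\pi(Q_n(X)),\qquad r_n(\pi):=\#R_n(\pi).
\]
A subshift $Z$ is \emph{$p$-periodic} if it has a \emph{cyclic partition}, that is, a partition into clopen sets $Z_i$, $i\in\mathbb Z/p\mathbb Z$, with $\sigma(Z_i)=Z_{i+1}$. The following theorem is due to MacDonald for $p=1$, and to Marcus, Meyerovitch, Thomsen and Wu in general.

\begin{thm}[{\cite[Theorem 3.9]{MMTW}}]\label{main}
Let $\pi:X\to Y$ be a cover, let $p$ be the global period of $X$, and let $Z$ be a subshift with $h(Z)<h(Y)$. Some embedding $Z\to Y$ factors through $\pi$ if and only if $Z$ is $p$-periodic and $q_{np}(Z)\le r_{np}(\pi)$ for every $n\ge1$.
\end{thm}

MacDonald's proof reworks the marker construction behind Theorem~\ref{krieger}, and Krieger \cite{Kr2} outlines an argument of that type for the Fischer cover of a mixing sofic shift. The proof in \cite{MMTW} instead applies Theorem~\ref{krieger} to a large irreducible SFT $W\subseteq X$ on which $\pi$ is injective. Its work lies in building $W$. This takes an entropy estimate for paths whose labels avoid long repetitions, an explicit SFT with the right period, and a surgery that inserts periodic orbits one at a time while preserving injectivity, irreducibility and finite type \cite[Lemmas 3.1--3.3]{MMTW}.

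Our aim is to remove most of that work. We keep the plan of \cite{MMTW} and, like that paper, use Theorem~\ref{krieger} as stated. The difference is that finite type, irreducibility and the period need no attention during the construction: Lemma~\ref{connect} shows that they can be added afterwards to \emph{any} subshift on which $\pi$ is injective. Periodic orbits are then inserted by taking a union, and the entropy comes from a block code of constant length.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{main}, and also the version with no entropy hypothesis. It uses only Theorem~\ref{krieger} and the textbook facts in Section~\ref{sec:background}. Sections~\ref{sec:fact} and~\ref{sec:ai} are applications, in which we recover the theorems of \cite{MMTW} where the code $\pi$ is not prescribed. No result of \cite{M} or \cite{MMTW} is assumed.

\section{Notation and background}\label{sec:background}

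We follow \cite{LM}. Subshifts are nonempty, $\B(X)$ is the language of $X$, and $\B_n(X)$ is the set of its words of length $n$. Points $x,x'$ are \emph{left} (\emph{right}) \emph{asymptotic} if $x_i=x'_i$ for all sufficiently negative (positive) $i$. A proper subshift of an irreducible sofic shift has strictly smaller entropy \cite[Corollary 4.4.9]{LM}.

Given a sliding block code $\pi$ on an irreducible SFT $X$, we may recode so that $X$ is the edge shift $X_G$ of an irreducible graph $G$ and $\pi$ reads labels attached to the edges. A \emph{cycle at $v$} is a path from the vertex $v$ to itself, not necessarily simple.

The \emph{global period} $p=\per(X)$ of an irreducible SFT $X$ is the gcd of the periods of its periodic points. We use the following facts from \cite[\S4.5]{LM}. There is a \emph{canonical} cyclic partition $X=X_0\sqcup\dots\sqcup X_{p-1}$, and each $(X_i,\sigma^p)$ is a mixing SFT. If $X=X_G$ and $a,b$ lie in the same piece $X_i$, then every path from the initial vertex of $a_0$ to that of $b_0$ has length divisible by $p$. At each vertex there are cycles of every large length divisible by $p$. If $h(X)>0$, then
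\begin{equation}\label{growth}
\lim_{n\to\infty}\frac1{np}\log q_{np}(X)=h(X).
\end{equation}

For a subshift $K\subseteq X_G$ and $m\ge2$, the \emph{Markov approximation} $K^{(m)}$ is the SFT of all sequences whose words of length $m$ belong to $\B_m(K)$. These SFTs lie in $X_G$ and decrease to $K$. Let $\Gamma_m(K)$ be the graph with vertex set $\B_{m-1}(K)$ and edge set $\B_m(K)$, each edge leading from its prefix to its suffix. A point $x\in K^{(m)}$ traces the path $(x_{[i,i+m)})_{i\in\mathbb Z}$, and this identifies $K^{(m)}$ with the edge shift of $\Gamma_m(K)$.

\section{Encoding through a given cover}\label{sec:main}

In this section $\pi:X\to Y$ is a cover given by a labeling of $G$, where $X=X_G$, and $p=\per(X)$. We call a subshift $K\subseteq X$ \emph{faithful} if $\pi|_K$ is injective.

There are two steps. Lemma~\ref{connect} enlarges a faithful subshift to a faithful irreducible SFT of global period $p$, and Lemma~\ref{entropy} produces faithful subshifts of large entropy. We begin with a standard compactness argument.

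\begin{lemma}\label{open}
If $K$ is faithful, then so is $K^{(m)}$ for all large $m$. If moreover $\pi(K)=Y$, then $K$ is an SFT.
\end{lemma}

\begin{proof}
Otherwise every $K^{(m)}$ contains two distinct points with the same image, and after shifting they differ at coordinate $0$. A limit of such pairs is a pair of distinct points of $K$ with the same image, a contradiction. If $\pi(K)=Y$, then no faithful subshift properly contains $K$, so $K=K^{(m)}$ for large $m$.
\end{proof}

Joining invariant sets by heteroclinic orbits and passing to a neighborhood is a familiar device from hyperbolic dynamics. In the next proof we keep the images of the connecting orbits apart by counting occurrences of a single word.

\begin{lemma}\label{connect}
Every faithful subshift $K$ is contained in a faithful irreducible SFT $W\subseteq X$ of global period $p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{open} we may assume that $K$ is an SFT. If $\pi(K)=Y$, then $K$ is conjugate to $Y$, so it is both a factor and a subshift of $X$. It is then irreducible of global period $p$, and we take $W=K$. Otherwise fix a word $u\in\B(Y)\setminus\B(\pi(K))$, and let $\nu(x)$ be the number of occurrences of $u$ in $\pi(x)$.

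Present $K$ by a graph, and let $P\subseteq K$ be the finite invariant set of periodic points given by its simple cycles. A finite path can be prolonged in each direction until it closes a simple cycle, which can then be repeated forever. So every word of $K$ occurs in a point of $K$ that is left and right asymptotic to points of $P$.

For each ordered pair $a,b\in P$ lying in a common piece $X_i$, we choose $x^{ab}\in X$ left asymptotic to $a$ and right asymptotic to $b$, as follows. Follow $a$ up to time $0$. Then take a path in $G$ to the initial vertex of $b_0$ whose label contains $u$ many times. Its length is a multiple of $p$, so by appending a cycle we can make it a multiple of the period of $b$. Then follow $b$. The number $\nu(x^{ab})$ is finite, because $u$ occurs in neither $\pi(a)$ nor $\pi(b)$, and it can be made as large as we wish. Make the choices so that the numbers $\nu(x^{ab})$ are positive and pairwise distinct.

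Let $K'$ be the union of $K$ and the orbits of the points $x^{ab}$. These orbits accumulate only on $P$, so $K'$ is a subshift. The function $\nu$ vanishes on $K$ and takes a different positive value on each new orbit. Hence two points of $K'$ with the same image lie both in $K$ or both on one new orbit. Also, $\pi(x^{ab})$ is not periodic, since $0<\nu(x^{ab})<\infty$, so $\pi$ is injective on the orbit of $x^{ab}$. Thus $K'$ is faithful, and by Lemma~\ref{open} so is $W:=(K')^{(m)}$ for some $m$.

The orbits in $P$ trace cycles in $\Gamma_m(K')$, and every edge of this graph lies on a path that starts on one of these cycles and ends on one of them. Each orbit in $P$ meets every $X_i$, so the points $x^{ab}$ trace paths from each of these cycles to each other one. Therefore $W$ is irreducible.

Finally, $p$ divides $\per(W)$ because $W\subseteq X$. Left or right asymptotic points of $W$ lie in the same piece of its canonical partition, as the pieces are clopen and permuted by $\sigma$. Take $a\in P$ and $b=\sigma^pa$. Then $a$, $x^{ab}$ and $\sigma^pa$ lie in one piece, so $\per(W)$ divides $p$.
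\end{proof}

The next lemma uses a prefix-synchronized code in the sense of Gilbert \cite{G}. Markers that play the same role are constructed in \cite{M,MMTW}; here the pigeonhole principle selects one.

\begin{lemma}\label{entropy}
If $0\le t<h(Y)$, there is a faithful subshift $K$ with $h(K)>t$.
\end{lemma}

\begin{proof}
Fix a vertex $v$, and let $C_n$ be the set of labels of cycles of length $n$ at $v$. With $d$ the diameter of $G$, any path becomes a cycle at $v$ after adding at most $d$ edges at each end. Hence $\#\B_n(Y)\le(d+1)\sum_{j=n}^{n+2d}\#C_j$, and so $\limsup_n\frac1n\log\#C_n\ge h(Y)$. We can therefore fix $n$ such that $C:=C_n$ satisfies
\[
\#C\ge n^2+n\qquad\text{and}\qquad \frac{n-1}{n^2+n}\,\log\#C>t .
\]

Let $w\in C^n$, a word of length $n^2$. We claim that some $c\in C$ occurs in $cwc$ only at the two ends. Index $cwc$ from $0$, and for $0<i<n^2+n$ consider the equation
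\[
(cwc)_{[i,i+n)}=c
\]
in the unknown word $c$ of length $n$. If $i\le n^2$, the window $[i,i+n)$ lies within $cw$. The equation then identifies each letter of $c$ with a later letter of $c$ or with a letter of $w$, so it determines $c$ from right to left. If $i>n^2$, the window lies within $wc$, and the equation determines $c$ from left to right. So each $i$ rules out at most one $c$. There are fewer than $\#C$ values of $i$, which proves the claim.

By the pigeonhole principle, a single $c\in C$ works for all $w$ in a set $D\subseteq C^n$ with $\#D\ge(\#C)^{n-1}$. For each $w\in D$ choose one cycle $\gamma_w$ at $v$ labeled $cw$. Let $K$ consist of all bi-infinite concatenations of these cycles, in all positions. This is a subshift, and $h(K)\ge(\log\#D)/(n^2+n)>t$.

For $x\in K$, each window of length $n$ in $\pi(x)$ lies in one of the blocks $cwc$. So $c$ occurs in $\pi(x)$ precisely where the cycles begin. Thus $\pi(x)$ determines the positions of the cycles and their labels, and hence it determines $x$.
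\end{proof}

Theorem~\ref{krieger} passes to irreducible targets by taking a power of the shift. The statement and argument are from \cite[Proposition 3.7]{MMTW}.

\begin{lemma}\label{power}
Let $W$ be an irreducible SFT of global period $p$. A $p$-periodic subshift $Z$ embeds into $W$ if $h(Z)<h(W)$ and $q_{np}(Z)\le q_{np}(W)$ for all $n$.
\end{lemma}

\begin{proof}
Let $(Z_i)$ be a cyclic partition of $Z$ and $(W_i)$ the canonical partition of $W$. The system $(Z_0,\sigma^p)$ is conjugate to a subshift, has entropy $p\,h(Z)$, and has $q_{np}(Z)/p$ points of least period $n$. The same formulas hold for the mixing SFT $(W_0,\sigma^p)$. Theorem~\ref{krieger} gives an embedding $\iota:(Z_0,\sigma^p)\to(W_0,\sigma^p)$. The map equal to $\sigma^i\circ\iota\circ\sigma^{-i}$ on $Z_i$ embeds $Z$ into $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\phi=\pi\circ\psi$ is an embedding. The sets $\psi^{-1}(X_i)$ form a cyclic partition of $Z$. Both $\phi$ and $\psi$ are injective and so preserve least periods. Hence $\phi$ maps $Q_n(Z)$ injectively into $R_n(\pi)$ for every $n$.

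Conversely, assume the two conditions. Lemmas~\ref{entropy} and~\ref{connect} give a faithful irreducible SFT $W'$ of global period $p$ with $h(W')>h(Z)$. By \eqref{growth} and the bound $q_n(Z)\le\#\B_n(Z)$, there is an $N$ such that
\begin{equation}\label{tail}
q_{np}(Z)\le q_{np}(W')\qquad\text{for } n\ge N .
\end{equation}
For each orbit in $\bigcup_{n<N}R_{np}(\pi)$ that is not contained in $\pi(W')$, add to $W'$ one orbit of the same length that maps onto it. The result is a faithful subshift. By Lemma~\ref{connect} it lies in a faithful irreducible SFT $W$ of global period $p$.

For $n<N$ we have $R_{np}(\pi)\subseteq\pi(W)$, and $\pi(W)$ is conjugate to $W$, so $q_{np}(Z)\le r_{np}(\pi)\le q_{np}(W)$. Since $W\supseteq W'$, we also have $h(Z)<h(W)$, and $q_{np}(Z)\le q_{np}(W)$ for $n\ge N$. Lemma~\ref{power} gives an embedding $\psi:Z\to W$, and $\pi\circ\psi$ is injective because $W$ is faithful.
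\end{proof}

We can now drop the entropy hypothesis. For this \cite{MMTW} uses the fact, from \cite{Me,PS}, that a retract of an SFT is an SFT. Lemma~\ref{open} already contains what is needed.

\begin{thm}[{\cite[Theorem 3.11]{MMTW}}]\label{full}
Let $Z$ be any subshift. Some embedding $Z\to Y$ factors through $\pi$ if and only if one of the following holds.
\begin{itemize}
\item[(a)] $Z$ is conjugate to $Y$, and $\pi\circ\rho=\id_Y$ for some sliding block code $\rho:Y\to X$.
\item[(b)] $h(Z)<h(Y)$, $Z$ is $p$-periodic, and $q_{np}(Z)\le r_{np}(\pi)$ for all $n$.
\end{itemize}
Condition {\rm(a)} is equivalent to
\begin{itemize}
\item[(a$'$)] $Z$ and $Y$ are conjugate SFTs, and there is an embedding $\rho:Y\to X$ such that $\rho\circ\pi$ is a retraction, that is, idempotent.
\end{itemize}
\end{thm}

\begin{proof}
Condition (a) clearly suffices, and (b) suffices by Theorem~\ref{main}. Let $\phi=\pi\circ\psi$ be an embedding. If $\phi$ is onto, then (a) holds with $\rho=\psi\circ\phi^{-1}$. If not, then $h(Z)<h(Y)$ and Theorem~\ref{main} gives (b).

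Under (a), the code $\rho$ is injective and $\rho\circ\pi$ is idempotent. The subshift $\rho(Y)$ is faithful and maps onto $Y$, so it is an SFT by Lemma~\ref{open}. This gives (a$'$). Conversely, canceling the injection $\rho$ and the surjection $\pi$ in $\rho\circ\pi\circ\rho\circ\pi=\rho\circ\pi$ leaves $\pi\circ\rho=\id_Y$.
\end{proof}

\section{Factorizable embeddings}\label{sec:fact}

From now on $Y$ is an irreducible sofic shift and the code is not prescribed. As in \cite{MMTW}, an embedding into $Y$ is \emph{factorizable} if it factors through some sliding block code $\pi:X\to Y$ with $X$ an irreducible SFT. It is \emph{$I$-factorizable} if $\pi$ can be taken injective, and \emph{$S$-factorizable} if $\pi$ can be taken surjective.

\subsection{Receptive points}

A nonempty word $s$ of a subshift is \emph{synchronizing} if $asb$ is allowed whenever $as$ and $sb$ are. Every irreducible sofic shift has such a word \cite[\S3.3]{LM}, and an allowed word that contains a synchronizing word is synchronizing.

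Following Boyle \cite{B}, call $y\in Q_n(Y)$ \emph{receptive} if there are synchronizing words $s,t$ with $s(y_{[0,n)})^kt\in\B(Y)$ for all $k\ge1$. A periodic point that contains a synchronizing word is receptive, since a high power of $y_{[0,n)}$ serves as $s$ and $t$. Let $\Rec_n(Y)$ be the set of receptive points of least period $n$, and put
\[
\rec_n(Y):=\#\Rec_n(Y),\qquad \per(Y):=\gcd\{n:\rec_n(Y)>0\}.
\]
All periodic points of an irreducible SFT are receptive, so this agrees with the earlier use of $\per$.

\begin{lemma}\label{necessary}
Let $\pi:X\to Y$ be a sliding block code on an irreducible SFT, and suppose that a synchronizing word of $Y$ occurs in $\pi(X)$. Then $R_n(\pi)\subseteq\Rec_n(Y)$ for all $n$, and $\per(Y)$ divides $\per(X)$. Consequently, if an embedding of $Z$ factors through $\pi$, then $Z$ is $\per(Y)$-periodic and $q_n(Z)\le\rec_n(Y)$ for all $n$.
\end{lemma}

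\begin{proof}
Present $\pi$ by a labeled graph. Given a cycle $\gamma$, choose a cycle $\delta$ at the same vertex whose label is synchronizing. For $\gamma=x_{[0,n)}$ with $x\in Q_n(X)$, the paths $\delta\gamma^k\delta$ show that $R_n(\pi)\subseteq\Rec_n(Y)$. For any $\gamma$, the labels of $\delta^\infty$ and $(\delta\gamma)^\infty$ are receptive. So $\per(Y)$ divides $|\delta|$ and $|\delta|+|\gamma|$, and hence $|\gamma|$. The last assertion follows as in the first paragraph of the proof of Theorem~\ref{main}, because a $p$-periodic subshift is $q$-periodic for each divisor $q$ of $p$.
\end{proof}

Say that $\pi$ \emph{lifts} $y$ if $y\in R_n(\pi)$ for some $n$. The next construction is that of \cite[Lemma 4.6]{MMTW}.

\begin{lemma}\label{lift}
Given a cover $\pi$ of $Y$ and finitely many receptive points, there is a cover of $Y$ that lifts these points and all points lifted by $\pi$.
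\end{lemma}

\begin{proof}
It suffices to treat one point $y\in\Rec_n(Y)$. Let $w=y_{[0,n)}$, and let $s,t$ be as in the definition. In a labeled graph presenting $\pi$, choose a path labeled $swt$, say from $v$ to $v'$. Add a vertex $r$ and three new paths: from $v$ to $r$ labeled $s$, from $r$ to $r$ labeled $w$, and from $r$ to $v'$ labeled $wt$. The new graph is irreducible, contains the old one, and lifts $y$. A path in it with both ends in the old graph has a label obtained from a word of $Y$ by replacing disjoint occurrences of $swt$ with words $sw^kt$, $k\ge1$. Each replacement stays within $\B(Y)$, since $s$ and $t$ are synchronizing. So the new graph still presents $Y$.
\end{proof}

\subsection{The characterizations}

\begin{thm}[{\cite[Theorem 4.20]{MMTW}}]\label{Sfact}
Let $p=\per(Y)$. A subshift $Z$ has an $S$-factorizable embedding into $Y$ if and only if one of the following holds.
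\begin{itemize}
\item[(i)] $Z$ and $Y$ are conjugate SFTs.
\item[(ii)] $h(Z)<h(Y)$, $Z$ is $p$-periodic, and $q_{np}(Z)\le\rec_{np}(Y)$ for all $n$.
\end{itemize}
\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{full} and Lemma~\ref{necessary}. In case (i), the identity of $Y$ is a suitable cover. In case (ii), choose finitely many receptive points whose least periods have gcd $p$. By Lemma~\ref{lift} some cover $\pi$ lifts them, and by Lemma~\ref{necessary} the domain of any such cover has global period $p$. The derivation of \eqref{tail} used only $h(Z)<h(Y)$, so it gives an $N$ with $q_{np}(Z)\le q_{np}(W')\le r_{np}(\pi)$ for $n\ge N$. Apply Lemma~\ref{lift} to $\pi$ and the receptive points of least period less than $Np$. The resulting cover satisfies the conditions of Theorem~\ref{main}.
\end{proof}

The next statement involves Thomsen's components \cite{T}. For a subshift $V$, let $\Omega(V)$ be the closure of its periodic points, and let $\partial V$ be the set of points of $\Omega(V)$ that contain no synchronizing word of $\Omega(V)$. Two synchronizing words of $\Omega(V)$ are equivalent if each can be followed in $\Omega(V)$, after some gap, by the other. For each equivalence class, the points of $\Omega(V)$ in which words of the class occur with bounded gaps form a set. The sets so obtained from $V=Y,\partial Y,\partial^2Y,\dots$ are the \emph{irreducible components} of $Y$. We use two facts: $\partial^kY$ is empty for large $k$, and the closure of each component is an irreducible sofic shift \cite[Theorem 6.7 and Proposition 6.16]{T}.

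\begin{thm}[{\cite[Theorem 4.18]{MMTW}}]\label{fact}
For a subshift $Z$ the following are equivalent.
\begin{itemize}
\item[(a)] $Z$ has a factorizable embedding into $Y$.
\item[(b)] $Z$ has an $I$-factorizable embedding into $Y$.
\item[(c)] For some irreducible component $Y_c$, condition {\rm(i)} or {\rm(ii)} of Theorem~\ref{Sfact} holds with $\overline{Y_c}$ in place of $Y$ and $p=\per(\overline{Y_c})$.
\item[(d)] For some irreducible component $Y_c$, there is an $S$-factorizable embedding of $Z$ into $\overline{Y_c}$.
\end{itemize}
In fact every factorizable embedding is $I$-factorizable.
\end{thm}

\begin{proof}
Theorem~\ref{Sfact} gives (c)$\Leftrightarrow$(d), and each of (b) and (d) implies (a). Assume (a), say $\phi=\pi\circ\psi$ with $\pi:X\to Y$, and put $U=\pi(X)$. Lemma~\ref{connect}, applied to the cover $X\to U$ and to $K=\psi(Z)$, shows that $\phi$ is $I$-factorizable.

It remains to prove (c). Let $k$ be maximal with $U\subseteq\partial^kY$, and put $\Omega=\Omega(\partial^kY)$. Periodic points are dense in $U$, so $U\subseteq\Omega$. By maximality, some synchronizing word $s$ of $\Omega$ occurs in $U$. Let $V$ be the closure of the component given by the class of $s$. It contains every periodic point of $\Omega$ in which $s$ occurs. The periodic points of $U$ in which $s$ occurs are dense in $U$, so $U\subseteq V$.

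The word $s$ is synchronizing for $V$. Indeed, if $as,sb\in\B(V)$, irreducibility gives words $sa'as$ and $sbb's$ in $\B(V)$. Then $(sa'asbb')^\infty$ lies in $\Omega$, hence in $V$, and it contains $asb$.

So Lemma~\ref{necessary} applies to $\pi:X\to V$. If $\phi(Z)\ne V$, then $h(Z)<h(V)$ and (ii) holds for $V$. If $\phi(Z)=V$, then $\pi$ is a cover of $V$, and Theorem~\ref{full} gives (i).
\end{proof}

\section{Almost invertible covers}\label{sec:ai}

A cover is \emph{almost invertible} if each doubly transitive point has exactly one preimage. The last theorem of \cite{MMTW} says that, when $h(Z)<h(Y)$, the existence of an $S$-factorizable embedding implies the existence of one that factors through an almost invertible cover. We show that the embedding need not be changed. A related question about lifting an SFT to a cover was answered by Salo and T\"orm\"a; see \cite[\S1]{M}.

\begin{thm}
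Every $S$-factorizable embedding $\phi:Z\to Y$ factors through an almost invertible cover.
\end{thm}

\begin{proof}
Write $\phi=\pi\circ\psi$ with $\pi$ a cover, and apply Lemma~\ref{connect} to $\psi(Z)$. In its proof either $\pi(W)=Y$, or we may extend $u$ so that it contains a synchronizing word. Either way $U:=\pi(W)$ is an irreducible SFT that contains $\phi(Z)$ and in which a synchronizing word of $Y$ occurs. After passing to a higher block presentation of $Y$, we may assume that $U$ is $1$-step and that some symbol $e$ of $U$ is synchronizing for $Y$.

For $V=U$ or $Y$, let $F(V)$ be the set of words $f$ that end in $e$, contain no other $e$, and satisfy $ef\in\B(V)$. Let $H$ be the graph whose vertices are the symbols of $U$, with an edge from $a$ to $b$ labeled $b$ whenever $ab\in\B(U)$. The labeling is a conjugacy $X_H\to U$, and it maps the first-return cycles at $e$ bijectively onto $F(U)$.

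Languages of sofic shifts are regular, so $F(Y)\setminus F(U)$ is regular. If it is empty, put $G=H$. Otherwise take a finite deterministic automaton accepting it, in which every state lies on an accepting path and no edge enters the initial state. No edge leaves an accepting state, since no word of $F(Y)$ is a proper prefix of another. Form $G$ from $H$ and the automaton by identifying the initial state and all accepting states with the vertex $e$. Then $G$ is irreducible, and its labeling maps the first-return cycles at $e$ bijectively onto $F(Y)$.

Since $e$ is synchronizing and $Y$ is irreducible, $\B(Y)$ consists of the subwords of concatenations of words in $F(Y)$. So $G$ defines a cover of $Y$, and $\phi$ factors through it because $\phi(Z)\subseteq U$ and $H\subseteq G$. An edge of $G$ is labeled $e$ exactly when it ends at the vertex $e$. Hence a point with infinitely many symbols $e$ in both directions has only one preimage, and this includes every doubly transitive point.
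\end{proof}

\end{document}
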